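# An integral form of the Papadima–Suciu theorem on Chen Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papadima and Suciu proved that, for a 1-formal group $G$ with holonomy Lie algebra $\mathfrak h$, the natural map $\mathfrak h/\mathfrak h^{(i)}\to \operatorname{gr}(G/G^{(i)})$ is an isomorphism over $\mathbb Q$. We control its kernel over $\mathbb Z$, without assuming that $\mathfrak h/\mathfrak h^{(i)}$ is torsion-free, and for general verbal quotients. For a smooth projective variety or a hypersurface complement, only primes $p=O(k)$ need to be inverted in degree $k$. For hyperplane arrangements we give an explicit annihilator of the kernel. We also show that Chen groups of arrangements can have $p$-torsion in all large degrees, for every prime $p$.

## 1. Introduction

### 1.1. The comparison map

Let $G$ be a finitely generated group, with lower central series $\Gamma_kG$, associated graded Lie ring $\operatorname{gr}G$, and abelianization $H$. Write $(x,y)=xyx^{-1}y^{-1}$. For a subgroup $A\le G$, let $\operatorname{in}_kA$ be the image of $A\cap\Gamma_kG$ in $\operatorname{gr}_kG$.

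The *holonomy Lie ring* $\mathfrak h=\mathfrak h(G)$ is the free Lie ring on the abelian group $H$, modulo the ideal generated by
$$\operatorname{im}(H_2G\to\Lambda^2H)=\ker(\Lambda^2H\to\operatorname{gr}_2G).$$

Throughout, $V$ is an arbitrary set of words lying in the third lower central term of a free group, and $V(G)$ is the corresponding verbal subgroup. Let $\mathfrak g$ be a graded Lie ring, finitely generated in degree one. Choose a free group $F$ of finite rank and a graded surjection from the free Lie ring $\operatorname{gr}F$ onto $\mathfrak g$. Define $V(\mathfrak g)$ to be the image of $\operatorname{in}V(F)$. This ideal is functorial and independent of the choice, because graded homomorphisms lift to free Lie rings and then to free groups.

We obtain natural surjections
$$\Psi^V:\ \mathfrak h/V(\mathfrak h)\longrightarrow \operatorname{gr}G/V(\operatorname{gr}G)\xrightarrow{\ \Phi^V\ }\operatorname{gr}(G/V(G)).$$
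Let $K^V_k$ be the kernel of $\Psi^V$ in degree $k$. It is a finitely generated abelian group, and it vanishes for $k\le2$.

The main cases are $V=\emptyset$ and $V(G)=G^{(i)}$ with $i\ge2$. In the latter case $V(\mathfrak g)=\mathfrak g^{(i)}$, by [PS1, Cor. 5.6], and we write $\Psi^{(i)}$, $\Phi^{(i)}$, $K_k^{(i)}$. The groups $\operatorname{gr}_k(G/G'')$ are the *Chen groups*.

The group $G$ is *filtered-formal* if its Malcev Lie algebra is isomorphic to the degree completion of $\operatorname{gr}G\otimes\mathbb Q$. It is *1-formal* if, in addition, $\mathfrak h\otimes\mathbb Q\to\operatorname{gr}G\otimes\mathbb Q$ is an isomorphism.

### 1.2. Previous results

*Over $\mathbb Q$.* Papadima and Suciu [PS1, Thm. 4.2] proved that $\Psi^{(i)}\otimes\mathbb Q$ is an isomorphism for finitely presented 1-formal groups. Suciu and Wang [SW] proved that $\Phi^{(i)}\otimes\mathbb Q$ is an isomorphism for finitely generated filtered-formal groups. Suciu [S3] computes the ranks of the Chen groups from any 1-finite 1-model. Aprodu, Farkas, Raicu and Suciu [AFRS] prove the Chen ranks conjecture for arrangements. These results do not detect torsion.

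*Over $\mathbb Z$.* For 1-formal $G$, the map $\Psi^{(i)}$ is an isomorphism when its source is torsion-free [PS1, §5]. For arrangement groups, $\Psi^\emptyset$ is an isomorphism in degree 3 [PoS], and in all degrees for decomposable arrangements [PS2]. By computer, Artal Bartolo, Guerville-Ballé and Viu-Sos [AGV] found lattice-isomorphic arrangements over $\mathbb Q$ whose groups $\operatorname{gr}_4$ differ by $\mathbb Z/2$. Thus the kernel can be nonzero.

Cirici–Horel [CH] and Drummond-Cole–Horel [DH] prove related results for cochain algebras. They obtain partial formality over $\mathbb F_p$ or $\mathbb Z_p$ for varieties with pure Tate cohomology, including arrangement complements.

### 1.3. New results

The first theorem treats the two classical families of algebraic varieties with 1-formal fundamental group.

**Theorem A.** *Let $X$ be a connected smooth complex quasi-projective variety, and $G=\pi_1(X)$.*

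1. *If $X$ is projective, there is an integer $C=C(X)\ge1$ such that, for all $V$ and $k$, the map $\Psi^V_k$ is an isomorphism over $\mathbb Z[1/(Ck)!]$.*
2. *Suppose $X$ has a smooth compactification with $b_1=0$, as every hypersurface complement in $\mathbb P^n$ does. Then there is an integer $C=C(X)\ge1$ such that, for all $V$ and $k$, the map $\Psi^V_k$ is an isomorphism over $\mathbb Z[1/C,\,1/(k+1)!]$.*

For a finitely generated field $E\subset\mathbb C$, let $\chi$ be the cyclotomic character of $\operatorname{Gal}(\overline E/E)$. Let $w_r(E)$ be the largest integer $m$ such that $\chi^r\equiv1\pmod m$. Thus $w_r(\mathbb Q)=2,24,2,240,\dots$, and $p\mid w_r(\mathbb Q)$ exactly when $(p-1)\mid r$.

**Theorem B.** *Let $k\ge3$, let $V$ be arbitrary, and let $G=\pi_1(X(\mathbb C))$.*

1. *Let $X$ be a geometrically connected $E$-variety with a rational point and with $H$ torsion-free. Suppose that, for all $p$, the Galois group acts on $H_1(X,\mathbb Z_p)$ by $\chi$ and on $H_2(X,\mathbb Z_p)$ by $\chi^2$. Then $K_k^V$ is annihilated by $w_1(E)\cdots w_{k-2}(E)$.*
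2. *If $X$ is the complement of an arrangement of projective hyperplanes, each defined over $E$, then $K^V_k$ is annihilated by $w_1(E)\cdots w_{k-3}(E)$.*
3. *If $X$ is the complement of a complex arrangement whose realization space has $d$ connected components, then $K_k^V\otimes\mathbb Z_p=0$ for $p>d(k-3)+1$.*

For arrangements over $\mathbb Q$, the kernels in degrees $4,5,6$ are therefore killed by $2,48,96$. For such arrangements, the $p$-primary torsion of $\operatorname{gr}_kG$ and of every $\operatorname{gr}_k(G/G^{(i)})$ is determined by the intersection lattice whenever $k\le p+1$.

Section 5 proves two sharpness statements, both already for Chen groups. For $E=\mathbb Q$, the set of primes in (1) is optimal in every degree, and the bound in (2) is attained in degree 4.

Theorems A and B follow from Theorem 2.1, which applies to every finitely generated group. That theorem also extends the rational theorems of [PS1] and [SW] from derived quotients to verbal quotients.

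**Theorem C.** *If $G$ is finitely generated and filtered-formal, then $\Phi^V\otimes\mathbb Q$ is an isomorphism for every $V$. If $G$ is 1-formal, so is $\Psi^V\otimes\mathbb Q$, and a single positive integer annihilates $K_k^{(2)}$ for all $k$.*

Finally, Suciu conjectured that the Chen groups of arrangements are torsion-free; see [S1, §8] and [PS1, Remark 11.2]. Machine computations of integral Chen groups in low degrees are reported in [S4]. We show that the conjecture fails at every prime.

**Theorem D.** *Let $p$ be a prime, and let $G$ be the group of the arrangement*
$$xy(x^p-y^p)(x^p-z^p)(y^p-z^p)=0.$$
*There is $c>0$ such that, for all large $k$, the group $\operatorname{gr}_k(G/G'')$ contains an elementary abelian $p$-group of rank at least $ck$.*

The constants in Theorem A are not made explicit. I do not know whether, for a fixed variety, infinitely many primes can divide the orders of the groups $K_k^V$. Theorem C excludes this for $i=2$, so Theorem A is of interest for $i\ge3$, for $\operatorname{gr}G$ itself, and for its uniformity in $V$.

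*Sources of ideas.* Deducing formality from automorphisms that act by weights goes back to Sullivan and Deligne. Versions with torsion coefficients appear in [CH, DH]. Galois homotheties of pro-$p$ fundamental groups are used by Litt [L] and, for arrangements, by Suciu [S4]. The determinant argument in §4 is modelled on Faltings's argument bounding isogenies.

## 2. Homotheties control the kernel

Fix a prime $p$ and an integer $k\ge3$. Let $\Pi$ be the pro-$p$ completion of $G/\Gamma_{k+1}G$. A *homothety of ratio* $q\in\mathbb Z_p^\times$ is a continuous automorphism of $\Pi$ that acts on $\Pi^{\rm ab}=H\otimes\mathbb Z_p$ as multiplication by $q$. Using continuous homology, put
$$M=\operatorname{im}\big(H_2(\Pi,\mathbb Z_p)\to H_2(\Pi/\Gamma_k\Pi,\mathbb Z_p)\big).$$

**Theorem 2.1.** *Let $G$ be any finitely generated group.*

**(a)** *The group $K^V_k\otimes\mathbb Z_p$ has a filtration with quotients $Q_3,\dots,Q_k$ with the following properties. Let $\phi$ be any homothety, of ratio $q$, and let $f\in\mathbb Z_p[T]$ satisfy $f(\phi)M=0$.*

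- *$Q_j$ is killed by $(q^{j-2}-1)f(q^j)$.*
- *If $H$ has no $p$-torsion, then $Q_j$ is killed by $f(q^j)$.*
- *If $H$ has no $p$-torsion and $H_2G\to\Lambda^2H$ is injective, then $Q_k=0$ and one may take $f=T-q^2$.*

**(b)** *Suppose the words of $V$ lie in $\Gamma_d$ and there is a homothety of ratio $q$. Then $(\ker\Phi^V_k)\otimes\mathbb Z_p$ is killed by $\prod_{r=1}^{k-d}(q^r-1)$.*

*Proof.* The constructions of §1.1 apply equally to finitely generated pro-$p$ groups and $\mathbb Z_p$-Lie algebras, with all subgroups taken closed. Pro-$p$ completion is exact on finitely generated nilpotent groups, and its effect on lower central quotients is $\otimes\mathbb Z_p$. We may therefore compute both kernels from $\Pi$.

Write $\Pi=P/R$, where $P$ is the free nilpotent pro-$p$ group of class $k$ on a minimal generating set $x_1,\dots,x_n$ of $\Pi$. Put
$$W=V(P),\qquad Z=\Gamma_kP,\qquad R_2=R\cap P',\qquad R_{j+1}=(P,R_j)\quad(j\ge2).$$
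Then $R_j\subset\Gamma_jP$ and $W\subset\Gamma_3P$.

*Step 1: the module $M$.* Let $\mathcal F$ be the free pro-$p$ group on the $x_i$, and let $\mathcal N=\ker(\mathcal F\to\Pi)$. By Hopf's formula, $M$ is the image of
$$\frac{\mathcal N\cap\mathcal F'}{(\mathcal F,\mathcal N)}\longrightarrow\frac{\mathcal N\,\Gamma_k\mathcal F\cap\mathcal F'}{(\mathcal F,\mathcal N)\,\Gamma_{k+1}\mathcal F}.$$
Hence
$$M=R_2/(P,R).\tag{1}$$
This identification is compatible with automorphisms of $\Pi$ and their lifts to $P$, and it holds for non-minimal generating sets too. If we use a discrete presentation $G=F/R_0$, the image of $R_0\cap F'$ is dense in $R_2$, by exactness of completion. Thus
$$H_2(G)\otimes\mathbb Z_p\to M\quad\text{is onto.}\tag{2}$$

*Step 2: the filtration.* In degrees at most $k$ we have $\mathfrak h\otimes\mathbb Z_p=\operatorname{gr}P/J$, where $J$ is the ideal generated by $\operatorname{in}_1R$ and $\operatorname{in}_2R$. Here $J_2=\operatorname{in}_2R_2$, and $J_{j+1}=[\operatorname{gr}_1P,J_j]$ for $j\ge2$. By induction, $J_j=\operatorname{in}_jR_j$. Since $\Gamma_{k+1}P=1$, this gives
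$$K_k^V\otimes\mathbb Z_p=\frac{RW\cap Z}{R_k\,(W\cap Z)}.$$

Set $C_j=R_jW\cap Z$. Then $C_2=RW\cap Z$, because $W$ and $Z$ lie in $P'$. Also $C_k=R_k(W\cap Z)$, because $R_k\subset Z$. So the $C_j$ filter the kernel, and we define
$$Q_{k+2-j}=C_j/C_{j+1}\qquad(2\le j\le k-1).$$
This group embeds in $R_jW/R_{j+1}W$. It is therefore a subquotient both of $Z$ and of $R_j/R_{j+1}$.

*Step 3: two descriptions of the action.* In $\Pi$ we have $\phi(x_i)=x_i^qc_i$ with $c_i\in\Pi'$. Lifting each $c_i$ to $P'$ defines an endomorphism of $P$, still denoted $\phi$. It preserves $R$, $W$, $Z$ and all $R_j$, and it acts on $\operatorname{gr}_jP$ by $q^j$.

Since $R_{j+1}/R_{j+2}$ is central in $P/R_{j+2}$, the commutator induces an equivariant surjection
$$P^{\rm ab}\otimes_{\mathbb Z_p}R_j/R_{j+1}\to R_{j+1}/R_{j+2}.$$
Suppose $g\in\mathbb Z_p[T]$ and $g(\phi)$ kills $R_2/R_3$. By induction, $g(q^{2-j}\phi)$ kills $R_j/R_{j+1}$, and hence kills $C_j/C_{j+1}$. But $\phi$ acts on $C_j/C_{j+1}$ by $q^k$, since $C_j\subset Z$. After reindexing,
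$$g(q^j)\,Q_j=0\qquad(3\le j\le k).\tag{3}$$

*Step 4: the choice of $g$.* By (1), there is an exact sequence
$$0\to(P,R)/R_3\to R_2/R_3\to M\to0 .$$
The commutator presents the first term as a quotient of $P^{\rm ab}\otimes R/R_2$. Since $R/R_2\subset P^{\rm ab}$, the map $\phi$ acts on this term by $q^2$. So (3) holds with $g=(T-q^2)f$.

If $H$ has no $p$-torsion, minimality gives $R\subset P'$. Then $R_2/R_3=M$, and we may take $g=f$.

Suppose in addition that $H_2G\to\Lambda^2H$ is injective. By (2), the map $M\to\Lambda^2H\otimes\mathbb Z_p=\operatorname{gr}_2P$ is injective. So $\phi$ acts on $M$ by $q^2$, and $R\cap\Gamma_3P=R_3$. If $rw\in Z$ with $r\in R$ and $w\in W$, then $r\in\Gamma_3P$, so $r\in R_3$. Hence $C_2=C_3$, that is, $Q_k=0$. This proves (a).

*Proof of (b).* We may assume $d\le k$. The kernel is
$$(RW\cap Z)\big/(R\cap Z)(W\cap Z).$$
It is filtered by the groups $D_j=R(W\cap\Gamma_jP)\cap Z$ for $d\le j\le k$. Each $D_j/D_{j+1}$ is an equivariant subquotient both of $Z$ and of $\operatorname{gr}_jP$. It is therefore killed by $q^k-q^j$. ∎

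**Proof of Theorem C.** Fix $k$, and choose $p$ so that neither $H$ nor $G/\Gamma_{k+1}G$ has $p$-torsion. Let $\mathfrak n$ be the Malcev Lie algebra of $G/\Gamma_{k+1}G$. Then $\Pi$ is a compact open subgroup of $\exp(\mathfrak n\otimes\mathbb Q_p)$.

By filtered formality, $\mathfrak n$ has a grading generated in degree one. Let $\delta_q$ be the automorphism acting by $q^j$ in degree $j$. For $q$ close to $1$, both $\delta_q$ and $\delta_q^{-1}$ send a finite set of topological generators of $\Pi$ into $\Pi$. So there is a homothety whose ratio is not a root of unity. By Theorem 2.1(b), $\ker\Phi_k^V$ is finite.

If $G$ is 1-formal, then $\Psi^V\otimes\mathbb Q$ is identified with $\Phi^V\otimes\mathbb Q$. Moreover, $\ker\Psi^{(2)}$ is a submodule of the finitely generated module $\mathfrak h'/\mathfrak h''$ over the Noetherian ring $\operatorname{Sym}H$. It is generated by finitely many elements of finite order, so it has finite exponent. ∎

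## 3. Galois actions and the proof of Theorem B

Let $X$ be a geometrically connected variety over $E\subset\mathbb C$ with a rational base point. Homology of $X$ means geometric étale homology, identified with the homology of $X(\mathbb C)$.

The Galois group of $E$ acts on the profinite completion of $G=\pi_1(X(\mathbb C))$, and hence on $\Pi$. The natural maps
$$H_1(X,\mathbb Z_p)\xrightarrow{\ \sim\ }\Pi^{\rm ab},\qquad H_2(X,\mathbb Z_p)\twoheadrightarrow M\tag{4}$$
are equivariant. The second is onto by (2) and the surjectivity of $H_2X\to H_2G$.

**Proof of B(1).** By (4), every Galois element $\sigma$ is a homothety of ratio $q=\chi(\sigma)$, and it acts on $M$ by $q^2$. By Theorem 2.1(a), $Q_j$ is killed by all the numbers $\chi(\sigma)^{j-2}-1$. These generate the ideal $w_{j-2}(E)\mathbb Z_p$. Thus $w_1(E)\cdots w_{k-2}(E)$ kills $K_k^V\otimes\mathbb Z_p$ for every $p$. ∎

**Proof of B(2).** Ratios of the $n$ defining linear forms give an $E$-morphism $X\to\mathbb G_m^{n-1}$ that is an isomorphism on $H_1$. It is injective on $H_2$, because $H^*(X,\mathbb Z)$ is torsion-free and generated in degree one (Brieskorn's theorem). So the hypotheses of B(1) hold, and $H_2G\to\Lambda^2H$ is injective. Hence $Q_k=0$, and the factor $w_{k-2}(E)$ can be omitted. ∎

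**Proof of B(3).** The space of labelled realizations of the matroid of an arrangement $\mathcal A$ is defined over $\mathbb Q$. The subgroup $\Sigma\le\operatorname{Aut}(\mathbb C)$ preserving the connected component of $\mathcal A$ therefore has index at most $d$. So some $\sigma\in\Sigma$ has $\chi(\sigma)$ of order at least $(p-1)/d>k-3$ modulo $p$.

Conjugation by $\sigma$ identifies the profinite fundamental groups of the complements of $\mathcal A$ and $\mathcal A^\sigma$. On $H_1$ it sends each meridian to $\chi(\sigma)$ times the corresponding meridian [S4, §1.4]. By Randell's isotopy theorem [R], the two complements are also diffeomorphic by a map preserving the meridian classes. Composing the two identifications gives a homothety of ratio $q=\chi(\sigma)$.

By Theorem 2.1(a), $Q_k=0$, and for $3\le j<k$ the group $Q_j$ is killed by the unit $q^j-q^2$. ∎

For Theorem A we need to allow a non-scalar action on $H_2$.

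**Lemma 3.1.** *Suppose $H$ has no $p$-torsion, a Galois element $\sigma$ acts on $H_1(X,\mathbb Z_p)$ by $q\in\mathbb Z_p^\times$, and $K_k^V\otimes\mathbb Z_p\ne0$. Then, for some $j$ with $3\le j\le k$, the Galois module $H_2(X,\mathbb F_p)$ has a nonzero subquotient $U$ on which $\sigma$ acts by $q^j$.*

*Proof.* Apply the Cayley–Hamilton theorem to a minimal generating set of $M$. This gives $f\in\mathbb Z_p[T]$ with $f(\sigma)M=0$, whose reduction is the characteristic polynomial of $\sigma$ on $M/pM$. By Theorem 2.1(a), some $f(q^j)$ with $3\le j\le k$ is not a unit. So $q^j$ is an eigenvalue of $\sigma$ on $M/pM$.

Using (1), filter $M/pM$ by the images of $R\cap\Gamma_aP$ for $a\ge2$. This filtration is Galois-stable, since every automorphism of $\Pi$ lifts to $P$. On its $a$-th quotient, $\sigma$ acts by the scalar $q^a$. So on some nonzero quotient $U$ this scalar equals $q^j$ modulo $p$. By (4), $U$ is a subquotient of $H_2(X,\mathbb Z_p)/p\subset H_2(X,\mathbb F_p)$. ∎

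## 4. Proof of Theorem A

We use four published theorems. Here $\bar\chi$ is the cyclotomic character modulo $p$.

**(F1)** (Serre; see [W, Théorème 3].) For an abelian variety $A$ over a number field, there is $c\ge1$ such that, for every $p$ and every $g\in\mathbb Z_p^\times$, some Galois element acts on $T_pA$ by $g^c$.

**(F2)** (Fontaine–Messing [FM]; see also Caruso [Ca].) Let $Y$ be smooth and proper, with good reduction, over a finite unramified extension of $\mathbb Q_p$. Let $p\ge5$ and $r\le2$. Then the tame inertia weights of $H_r(Y,\mathbb F_p)=H^r(Y,\mathbb F_p)^\vee$ lie in $[0,r]$. In particular, a $d$-dimensional subquotient of this inertia representation has determinant $\bar\chi^a$ with $0\le a\le rd$.

**(F3)** (A consequence of de Jong's alterations; see [B, Prop. 6.3.2].) For $Y$ smooth and projective over $\mathbb Q_\ell$, a single open subgroup of inertia acts unipotently on $H^*(Y,\mathbb Q_p)$ for all $p\ne\ell$.

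**(F4)** (Deligne [D].) Suppose this $Y$ has good reduction. Then the characteristic polynomial of arithmetic Frobenius on $H_2(Y,\mathbb Q_p)$ has integer coefficients independent of $p\ne\ell$, and its complex roots have absolute value $\ell$.

Write $X=Y\setminus D$, with $Y$ smooth and projective and $D$ a simple normal crossings divisor, empty in case (1). The pair $(Y,D)$ spreads out to a topologically locally trivial family over a connected $\overline{\mathbb Q}$-variety. We may therefore assume that $Y$, the components of $D$, and a base point are defined over a number field $E$.

Below, "large $p$" means larger than a constant depending only on $X$. For large $p$, the groups $H_*(X,\mathbb Z)$ have no $p$-torsion.

### Case (2)

It suffices to show that, for large $p$, the condition $K_k^V\otimes\mathbb Z_p\ne0$ implies $p\le k+1$.

Since $b_1$ is a birational invariant of smooth complete varieties, $H_1(Y,\mathbb Z)$ is finite. So for large $p$, the meridians of $D$ generate $H_1(X,\mathbb Z_p)$, and the Galois group acts on this module by $\chi$.

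Let $D^{(b)}$ be the disjoint union of the $b$-fold intersections of components of $D$, with $D^{(0)}=Y$. The Leray spectral sequence of $X\subset Y$ reads
$$H^a(D^{(b)},\mathbb F_p)(-b)\Rightarrow H^{a+b}(X,\mathbb F_p).$$
Hence each composition factor of $H_2(X,\mathbb F_p)$ occurs in $H_{2-b}(D^{(b)},\mathbb F_p)(b)$ for some $b\in\{0,1,2\}$.

For large $p$, the field $E$ is unramified at $p$, and all $D^{(b)}$ have good reduction above $p$. Fix an inertia group above $p$. By (F2), its one-dimensional composition factors in $H_2(X,\mathbb F_p)$ are among $1,\bar\chi,\bar\chi^2$.

Choose $\sigma$ in this inertia group mapping to a topological generator of the tame quotient. Then $q=\chi(\sigma)$ is a primitive root modulo $p$. Let $U$ and $j$ be given by Lemma 3.1.

Inertia acts on a simple inertia subquotient of $U$ through the tame quotient, whose generator acts by the scalar $q^j$. So this subquotient is one-dimensional, and $q^j\equiv q^a\pmod p$ for some $a\in\{0,1,2\}$. Thus $p-1$ divides $j-a$. Since $1\le j-a\le k$, we get $p\le k+1$. ∎

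### Case (1)

The group $G$ is a direct factor of the fundamental group of the Weil restriction $\operatorname{Res}_{E/\mathbb Q}X$, and $K_k^V$ is functorial. We may therefore assume $E=\mathbb Q$.

If $b_1(X)=0$, then $\mathfrak h\otimes\mathbb Z_p=0$ for large $p$, and we are done. Otherwise, let $A\neq0$ be the Albanese variety. For large $p$ we have $H_1(X,\mathbb Z_p)=T_pA$.

By (F3), there is $m\ge1$, independent of $p$, with the following property. For large $p$, the $m$-th power of every inertia element at a prime other than $p$ acts unipotently on $H_2(X,\mathbb F_p)$.

**Claim.** *For large $p$, every $d$-dimensional Galois subquotient $U$ of $H_2(X,\mathbb F_p)$ satisfies $(\det U)^m=\bar\chi^{dm}$.*

By (F2), $\det U$ agrees on inertia at $p$ with $\bar\chi^a$, for some $0\le a\le2d$. The character $(\det U)^m\bar\chi^{-am}$ is unramified at all finite primes. By Minkowski's theorem it is trivial.

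Fix a prime $\ell$ of good reduction. Let $\alpha_1,\dots,\alpha_b$ be the roots in (F4), where $b=b_2(X)$. Evaluating the trivial character above on Frobenius at $\ell$, we find that $p$ divides the integer
$$\prod_{\substack{I\subset\{1,\dots,b\}\\|I|=d}}\Big(\ell^{am}-\prod_{i\in I}\alpha_i^m\Big).$$
If $a\ne d$, this integer is nonzero, by comparison of absolute values. It does not depend on $p$, and there are only finitely many pairs $(a,d)$. So $a=d$ for large $p$, which proves the claim.

Let $g\in\mathbb Z_p^\times$ be a primitive root modulo $p$. By (F1), some $\sigma$ acts on $T_pA$ by $q=g^c$. The Weil pairing of a polarization gives $\chi(\sigma)=q^2$.

Suppose $p$ is large and $K_k^V\otimes\mathbb Z_p\ne0$. Take $U$ and $j$ from Lemma 3.1, and let $d=\dim U$. Evaluating the claim at $\sigma$ gives
$$q^{jdm}\equiv q^{2dm}\pmod p.$$
So $p-1$ divides the positive integer $c(j-2)dm$. Hence $p\le1+cmb(k-2)$. Choosing $C$ large enough to cover also the finitely many excluded primes completes the proof. ∎

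## 5. Sharpness

Let $B=G'/G''$, viewed as a module over $\Lambda=\mathbb Z[H]$, and let $I\subset\Lambda$ be the augmentation ideal. We use Massey's identification [PS1, §8.2]:
$$\operatorname{gr}_{j+2}(G/G'')=I^jB/I^{j+1}B.\tag{5}$$

### 5.1. Every prime allowed by Theorem B(1) over $\mathbb Q$ occurs

For $E=\mathbb Q$, Theorem B(1) allows exactly the primes $p\le k-1$ in degree $k$.

**Proposition 5.1.** *For squarefree $N$, the smooth rational variety*
$$X_N=\{(\lambda,\mu,u,v)\in\mathbb G_m^2\times\mathbb A^2:\ \lambda u^N+\mu v^N=1\}$$
*satisfies the hypotheses of Theorem B(1) over $\mathbb Q$. Its kernel $K_k^{(2)}$ has $p$-torsion whenever $p\mid N$ and $p\le k-1$.*

*Proof.* Put $h=\lambda u^N$. Scaling $u$ to zero, with $\lambda$ and $v$ fixed, deformation retracts the open set $\{\operatorname{Re}h<1\}$ onto the split torus $\{u=0\}$. This torus has coordinates $(\lambda,v)$. Similarly, $\{\operatorname{Re}h>0\}$ retracts onto the split torus $\{v=0\}$, with coordinates $(\mu,u)$. The intersection of the two open sets is a strip times a torus with coordinates $(u,v)$.

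Let $x$ be the $\lambda$-loop in the first torus and $y$ the $\mu$-loop in the second. The $u$-loop of the intersection maps to $x^{-N}$ in the first torus, and the $v$-loop maps to $y^{-N}$ in the second. By van Kampen's theorem,
$$G=\langle x,y\mid(x,y^N),\,(x^N,y)\rangle.$$
By Mayer–Vietoris, the homology of the two split tori generates $H_1(X_N)$ and $H_2(X_N)$. So the hypotheses of B(1) hold.

The Lie ring $\mathfrak h$ has the single relation $N[x,y]=0$. Thus $\mathfrak h'/\mathfrak h''=(\mathbb Z/N)[S,T]\cdot[x,y]$, where $S$ and $T$ correspond under (5) to $x-1$ and $y-1$.

In $B$, the class of $(x,y)$ is killed by $\nu(S)$ and $\nu(T)$, where
$$\nu(S)=\frac{(1+S)^N-1}{S}=\sum_{j\ge0}\binom N{j+1}S^j.$$
Let $p\mid N$. Over $\mathbb Z_{(p)}$ we can write $\nu(S)=Na(S)+S^{p-1}b(S)$, with $a(0)=1$ and $b(0)=\binom Np$. The latter is a unit, since $N$ is squarefree.

The element $a(T)\nu(S)-a(S)\nu(T)$ kills the class of $(x,y)$ in $B\otimes\mathbb Z_{(p)}$. Its initial form is $\binom Np(S^{p-1}-T^{p-1})$. So for $k\ge p+1$, the element
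$$S^{k-p-1}(S^{p-1}-T^{p-1})[x,y]\ \in\ \mathbb F_p[S,T]\cdot[x,y]$$
is a nonzero element of $K_k^{(2)}\otimes\mathbb Z_{(p)}$. ∎

### 5.2. The factor 2 in degree 4 is needed for arrangements

The loop used below is the one defining the linking invariant of [AFG]. The resulting Lie element has the same shape as the torsion element found by computer in [AGV].

**Proposition 5.2.** *For the complement in $\mathbb P^2$ of the non-Fano arrangement $xyz\prod(x\pm y\pm z)=0$, the group $K_4^{(2)}$ is nonzero.*

*Proof.* Let $a_1,a_2,a_3\in H$ be the meridian classes of the coordinate lines. Index the other four meridian classes $b_v$ by $v\in A=\{\pm1\}^3/\{\pm1\}\cong\mathbb F_2^2$, written additively. Let $e_i\in A$ be the $i$-th sign change.

The double points are $\{a_i,a_j\}$, and the triple points are $\{a_i,b_v,b_{v+e_i}\}$. The relations of $\mathfrak h$ say that the seven generators sum to zero, and that the sum of the generators at each intersection point commutes with each of its terms.

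Consider the metabelian $\mathbb F_2$-Lie algebra $A\ltimes\operatorname{Sym}(A)\varepsilon$, in which $A$ acts on the abelian ideal $\operatorname{Sym}(A)\varepsilon$ by multiplication. Send
$$a_i\mapsto e_i,\qquad b_v\mapsto v+\varepsilon.$$
The total sum and the sums at triple points map to zero, and the $e_i$ commute. So this defines a homomorphism on $\mathfrak h/\mathfrak h''$.

Let $\rho:H\to\mathbb F_2$ be given by $\rho(a_i)=0$ and $\rho(b_v)=1$. For $\gamma\in H$, our homomorphism sends
$$\tau(\gamma)=[a_2,[a_3,[a_1,\gamma]]]\quad\text{to}\quad\rho(\gamma)\,e_1e_2e_3\,\varepsilon.$$
It suffices to find $\gamma$ such that $\rho(\gamma)=1$ and $\tau(\gamma)$ vanishes in $\operatorname{gr}_4G$.

Take a loop in $\{xyz=0\}$ made of three arcs joining the three vertices and avoiding the other four lines. Push it off the triangle to get $\gamma\in G$. At each vertex the two local meridians commute. Transporting them along $\gamma$ gives meridians $m_i$, representing $a_i$, with
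$$(m_1,m_2)=(m_2,m_3)=(m_3,\gamma m_1\gamma^{-1})=1.$$
The last relation shows that $(m_3,m_1)$ lies in $\Gamma_3G$, with class $[a_3,[a_1,\gamma]]$. By the first two relations, $m_2$ commutes with $(m_3,m_1)$. So $\tau(\gamma)=0$ in $\operatorname{gr}_4G$.

Finally, $\rho$ is the monodromy of the double cover
$$w^2=\prod(x\pm y\pm z)=x^4+y^4+z^4-2x^2y^2-2y^2z^2-2z^2x^2.$$
Start with $w=1$ at $(1,0,0)$. Continuation along the sides $z=0$, $x=0$, $y=0$ gives successively $w=x^2-y^2$, $w=z^2-y^2$, and $w=z^2-x^2$. We return with $w=-1$. Hence $\rho(\gamma)=1$. ∎

## 6. Torsion in Chen groups

Let $\mathcal V(G)=\{\rho\in\operatorname{Hom}(G,\mathbb C^\times):H^1(G,\mathbb C_\rho)\ne0\}$ be the first characteristic variety. For $\rho\ne1$, the five-term sequence gives $H^1(G,\mathbb C_\rho)=\operatorname{Hom}_\Lambda(B,\mathbb C_\rho)$. So, away from $1$, the variety $\mathcal V(G)$ is the support of $B\otimes\mathbb C$.

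**Proposition 6.1.** *Let $G$ be finitely generated. Suppose $\mathcal V(G)$ has an irreducible component $\mathcal Z$ of dimension $d$ that contains a character of $p$-power order but does not contain $1$. Then there is $c>0$ such that, for all large $k$, the group $\operatorname{gr}_k(G/G'')$ contains an elementary abelian $p$-group of rank at least $ck^d$.*

*Proof.* Let $\mathfrak q\subset\Lambda$ be the prime ideal of elements vanishing on $\mathcal Z$. Its complex zero set is the union of the Galois conjugates of $\mathcal Z$. Since $\mathcal Z$ is a component, $\mathfrak q$ is minimal in the support of the finitely generated module $B$. It is therefore an associated prime, and $A=\Lambda/\mathfrak q$ embeds in $B$.

No conjugate of $\mathcal Z$ contains $1$, so $\mathfrak q\not\subset I$. Thus $A/IA=\mathbb Z/n$ for some $n\ge1$.

The character of $p$-power order gives a homomorphism $\Lambda\to\mathbb Z[\zeta]$ killing $\mathfrak q$, where $\zeta\neq1$ is a root of unity of $p$-power order. Reducing modulo $1-\zeta$ shows that $\mathfrak q\subset\mathfrak m=(p,I)$. In particular, $p\mid n$.

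The ring $A$ is a finitely generated domain of characteristic zero and transcendence degree $d$. So its localization $A_{\mathfrak m}$ has dimension $d+1$. Since $A/IA$ is finite, $IA_{\mathfrak m}$ is primary to the maximal ideal.

Put $A_j=A\cap I^jB$. By the Artin–Rees lemma this is an $I$-stable filtration. By the Hilbert–Samuel theorem, the length of $(A/A_j)_{\mathfrak m}$ is eventually a polynomial in $j$ of degree $d+1$. So the length of $(A_j/A_{j+1})_{\mathfrak m}$ is eventually a polynomial of degree $d$ with positive leading coefficient.

The group $A_j/A_{j+1}$ is a finite module over $A/IA=\mathbb Z/n$, and its localization at $\mathfrak m$ is its $p$-primary part. Its $p$-rank is therefore at least this length divided by $v_p(n)$. By (5), it embeds in $\operatorname{gr}_{j+2}(G/G'')$. ∎

**Proof of Theorem D.** The first characteristic variety of the stated arrangement has a one-dimensional component that avoids $1$ and is the translate of a subtorus by a character of order $p$. This is due to Suciu [S2] for $p=2$ and to Cohen [Co] in general. Apply Proposition 6.1. ∎
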